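\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\orth}{orth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Projection Volumes]{Projection Volumes of Polyhedral Cones
of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The projection volumes of a polyhedral cone are the weights of its
chi-bar-square distribution. Drton and Klivans determined them for the
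chambers of the classical reflection groups; for other cones they are
usually simulated. We show that all projection volumes can be computed
deterministically, in time polynomial in the size of the input and the
number of digits requested, whenever the Gram matrix of the cone has bounded
width and polynomially bounded condition number. The cone need not be
simplicial. This covers convex regression and every partial order whose
Hasse diagram has bounded treewidth, with unequal sample sizes. Under
standard complexity assumptions, neither hypothesis can be removed and the
exponent of the running time has the optimal order. For a minor-closed class
of Coxeter graphs, the problem is tractable if the class omits a planar
graph and is $\#\mathrm{P}$-hard otherwise.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

To calibrate a likelihood ratio test of linear inequalities on a normal
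mean, one needs certain numbers attached to the polyhedral cone
$\C\subseteq\R^n$ that the inequalities define \cite{RWD,SS}. Let $g$ be a
standard normal vector and let $\pi_\C(g)$ be the point of $\C$ nearest to
it. The $k$-th \emph{projection volume} $\nu_k$ is the probability that the
smallest face of $\C$ containing $\pi_\C(g)$ has dimension $k$. These
numbers are also called chi-bar-square weights, level probabilities, or
conic intrinsic volumes. The work of Drton and Klivans \cite{DK} starts from
the following question.

\begin{problem}
\label{prob:1}
Given a polyhedral cone, find its projection volumes $\nu_0,\dots,\nu_n$.
\end{problem}

\begin{example}
\label{ex:wedge}
Let $\C\subset\R^2$ have two inward unit normals with inner product $-x$,
where $|x|<1$. Then $\nu_1=1/2$, while $\nu_0$ and $\nu_2$ equal
$1/4\pm\arcsin(x)/(2\pi)$. At $x=1/2$ the cone is a chamber of type $A_2$
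and the three numbers are $1/3$, $1/2$, $1/6$. \qed
\end{example}

It is shown in \cite{DK} that the projection volumes of a chamber of type
$A_n$, $B_n$ or $D_n$ can be read off from the characteristic polynomial of
the reflection arrangement. Klivans and Swartz \cite{KS} extended this to
all finite reflection groups, and Kabluchko \cite{Kab} proved the pointwise
form conjectured in \cite{DK}. Both papers evaluate a sum over all regions
of an arrangement, which gives the answer for one region when the regions
are congruent. A change in a single sample size destroys this congruence.
For general cones there are inequalities, notably the log-concavity theorem
of Fu and Wang \cite{FW}, but the values themselves remain difficult to
obtain.

Kud\^o's formula \cite{Kudo} for a simplicial cone with $m$ walls has $2^m$
terms, each a product of two normal orthant probabilities. A single orthant
probability can be evaluated by power series \cite{Aomoto,Ribando,FZ}, by
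recursive integration \cite{MHK,Craig}, or by differential equations
\cite{KT}. When the Gram matrix is a diagonal matrix plus one of small rank,
there are simplified integral formulas \cite{KabSch,Schange}. For a total
order with unequal weights, Miwa, Hayter and Liu \cite{MHL} obtain all the
level probabilities by recursive numerical integration. For a partial order
with equal weights, the top projection volume is the normalized number of
linear extensions. This number is $\#\mathrm{P}$-hard to compute in general
\cite{BW}, but is tractable for bounded treewidth \cite{KHNK}.

We retain a different feature of reflection chambers, namely that their
Coxeter graphs are forests. The \emph{width} of a cone measures how far its
Gram matrix $G$ is from having such a structure, and the \emph{condition
number} $\kappa(G)$ measures how nearly dependent an independent set of
normals can be. Both are defined in Section~\ref{sec:cones}. Our main result
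is the following.

\begin{theorem}
\label{thm:main}
Let $\C$ be a polyhedral cone with non-empty interior, whose $m$ normals
have a rational Gram matrix $G$ of bit length $s$. Suppose we are given $G$,
a decomposition of width at most $w\ge1$, and integers $K,L\ge2$ with
$K\ge\kappa(G)$. Then all projection volumes of $\C$ can be computed
deterministically, each with relative error at most $2^{-L}$, in time
\[
(mKL)^{O(w)}\,s^{O(1)}.
\]
\end{theorem}

The normals may be linearly dependent, as they are for any partial order
whose Hasse diagram has a cycle. Examples~\ref{ex:order} and~\ref{ex:shape}
below give the following consequence.

\begin{corollary}
\label{cor:stat}
Fix $r$, and give $\R^p$ the inner product $\sum_i\omega_ix_iy_i$ with
weights $\omega_i\in\{1,\dots,W\}$. The projection volumes of the following
cones can be computed with relative error $2^{-L}$ in time polynomial in
$p$, $W$ and $L$:
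\begin{enumerate}
\item the cone of isotonic vectors of any partial order on $p$ elements
whose Hasse diagram has treewidth at most $r$;
\item the cone of sequences with non-negative $r$-th differences, and in
particular the cone of convex sequences.
\end{enumerate}
\end{corollary}

To our knowledge, no such algorithm was available for convex sequences, or
for the product of a two-element chain with a long chain.
Theorem~\ref{thm:main} also leads to a classification.

\begin{theorem}
\label{thm:dichotomy}
Let $\mathcal{G}$ be a minor-closed class of graphs, and consider the task
of Theorem~\ref{thm:main} for cones with Coxeter graph in $\mathcal{G}$. If
some planar graph is not in $\mathcal{G}$, then the task can be solved in
time polynomial in $s$, $K$ and $L$. Otherwise it is $\#\mathrm{P}$-hard,
with $L$ in unary, already for simplicial cones with $\kappa(G)\le2$ and no
obtuse dihedral angle.
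\end{theorem}

In Section~\ref{sec:hard} we also show that, under standard assumptions,
the exponent $O(w)$ cannot be replaced by $o(w)$, nor $K$ by $\log K$. Our
answer to Problem~\ref{prob:1} is an algorithm and not a closed formula. We
have not optimized the constants in its exponent and make no claim about
practical running times.

The proof of Theorem~\ref{thm:main} has three steps. For a simplicial cone,
we expand all $2^m$ terms of Kud\^o's formula in one series with positive
terms. The expansion resembles Ruben's for quadratic forms \cite{Ruben}, and
unlike the series of \cite{Aomoto,Ribando} it always converges. We then
compute its terms by dynamic programming, using low rank much as Barvinok
did for permanents \cite{Barvinok}. Finally, an arbitrary cone is a limit of
simplicial cones. Passing close to the limit would make the condition number
exponential in $L$. Instead we prove that the projection volumes continue
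analytically through the degenerate limit, on a disc of controlled radius,
and we extrapolate.

\section{Polyhedral Cones}
\label{sec:cones}

This section introduces the two parameters and evaluates them in examples.
For a matrix $G$ and index sets $X,Y$, we write $G[X,Y]$ for the
corresponding submatrix, and $G_X=G[X,X]$. Complements are taken in
$[m]=\{1,\dots,m\}$. Inequalities between symmetric matrices refer to the
semidefinite order, and $\|\cdot\|$ is the operator norm.

\subsection{Gram Matrices}

Let $r_1,\dots,r_m$ be non-zero vectors in a Euclidean space $V$, and let
\[
\C=\{x\in V\::\:(r_i,x)\ge0\text{ for all }i\in[m]\}.
\]
We always assume that $\C$ has non-empty interior. Taking the product of
$\C$ with a linear space only shifts the indices of the projection volumes.
We may therefore assume that the $r_i$ span $V=\R^n$. If $A$ is the matrix
with rows $r_i$, then the \emph{Gram matrix} $G=AA^T$ determines $\C$ up to
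isometry. The \emph{Coxeter graph} has vertex set $[m]$, and distinct $i,j$
are adjacent when $G_{ij}\neq0$. We define
\[
\kappa(G)=\frac{\lambda_{\max}(G)}
{\min\{\lambda_{\min}(G_J)\::\:\emptyset\neq J\subseteq[m],\ \det G_J\ne0\}}.
\]
If $G$ is invertible, then $\C$ is simplicial and $\kappa(G)$ is the usual
condition number.

Call $G$ \emph{$K$-normalized} if $G\le I$ and $G_J\ge K^{-1}I$ for every
invertible $G_J$. If $\kappa(G)\le K$, then dividing $G$ by its trace makes
it $mK$-normalized and does not change the cone.

\subsection{Width}

A \emph{decomposition} is a rooted binary tree of subsets of $[m]$. Its root
is $[m]$, its leaves are the singletons, and every other node is the
disjoint union of its two children. Its \emph{width} is the maximum of
$\rank G[X,X^c]$ over all nodes $X$. This is the real version of the
rank-width of Oum and Seymour \cite{OS}.

\begin{lemma}
\label{lem:width}
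A decomposition has the same width for $G$ and for $G+\delta^2I$. If $G$ is
invertible, it also has the same width for $G^{-1}$.
\end{lemma}
\begin{proof}
The first claim holds because $G[X,X^c]$ contains no diagonal entry. For the
second, the identity $GG^{-1}=I$ gives
$G_X\cdot G^{-1}[X,X^c]=-G[X,X^c]\cdot(G^{-1})_{X^c}$, and the two principal
submatrices are invertible.
\end{proof}

Suppose a graph has treewidth at most $r$. For fixed $r$, a tree
decomposition with bags of size at most $r+1$ can be found in linear time
\cite{Bodlaender}. By repeating bags, we can make the tree rooted and binary,
and assign each vertex and each edge to a leaf of its own whose bag contains
it. The non-empty sets of vertices assigned below the various nodes form a
decomposition of the vertex set, and likewise for the edges. A vertex that
occurs both in a bag below a node and in a bag not below it belongs to the
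bag of that node.

\begin{example}[Coxeter graphs]
\label{ex:graph}
Suppose the Coxeter graph has treewidth at most $r$, and let $X$ be the set
of vertices assigned below a node. Every edge between $X$ and $X^c$ has an
end in the bag of this node. The non-zero entries of $G[X,X^c]$ are thus
covered by at most $r+1$ rows and columns in total, so the width is at most
$r+1$. Sparsity is not necessary for small width: if $G$ is a diagonal
matrix plus a matrix of rank $r$, then every decomposition has width at most
$r$. \qed
\end{example}

\begin{example}[Partial orders]
\label{ex:order}
Let $D$ be the signed edge-vertex incidence matrix of a Hasse diagram with
$p$ vertices and treewidth at most $r$. With weights $\omega_i$, the
isotonic cone has Gram matrix
$G=D\,\mathrm{diag}(1/\omega_i)\,D^T$. The rank of $G[X,X^c]$ is at most the
number of vertices that meet both an edge in $X$ and an edge in $X^c$. The
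width is therefore at most $r+1$.

The matrix $G_J$ is invertible exactly when $J$ is a forest. In that case
each coordinate $c_e$ of $c\in\R^J$ is, up to sign, the sum of the
coordinates of $D^Tc$ on one side of the edge $e$. Hence
$|c|\le p\,|D^Tc|$. Since $DD^T\le pI$, we get
$\kappa(G)\le p^3\omega_{\max}/\omega_{\min}$. \qed
\end{example}

\begin{example}[Shape constraints]
\label{ex:shape}
Now let $D$ be the matrix of $r$-th differences, and use the decomposition
whose nodes are the initial segments and the singletons. An initial segment
of rows shares at most $r$ columns with the remaining rows, so the width is
at most $r$. As $D$ is a product of $r$ incidence matrices of paths,
$p^{-r}|c|\le|D^Tc|\le2^r|c|$. Hence
$\kappa(G)\le(2p)^{2r}\omega_{\max}/\omega_{\min}$. \qed
\end{example}

\subsection{Projection Chambers}

The points that project into the relative interior of a face $F$ form the
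orthogonal sum of this relative interior and the normal cone of $F$.
Consequently,
\begin{equation}
\label{eq:faces}
\nu_k=\sum_{\dim F=k}\beta(F)\gamma(F),
\end{equation}
where $\beta(F)$ and $\gamma(F)$ are the standard normal measures of $F$ and
of its normal cone, each taken in its own linear span.

Let $\orth(\Sigma)$ be the probability that a centered normal vector with
covariance $\Sigma$ has non-negative coordinates; it is $1$ for the empty
matrix. Suppose $G$ is invertible and $s_1,\dots,s_m$ is the basis dual to
$r_1,\dots,r_m$. For $S\subseteq[m]$ and $T=S^c$, the face spanned by the
$s_i$ with $i\in T$ has the normal cone spanned by the $-r_i$ with $i\in S$.
These two sets of generators have Gram matrices $(G^{-1})_T$ and $G_S$. Thus
\eqref{eq:faces} becomes Kud\^o's formula
\begin{equation}
\label{eq:kudo}
\nu_{m-c}=\sum_{|S|=c}\orth\big((G_S)^{-1}\big)\,\orth(G/S),
\end{equation}
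where $G/S=((G^{-1})_T)^{-1}=G_T-G[T,S](G_S)^{-1}G[S,T]$.

The next lemma lets us pass from absolute to relative errors.

\begin{lemma}
\label{lem:lower}
If $G$ is $K$-normalized, then $\nu_k\ge(4Kn)^{-n/2}$ for $0\le k\le n$.
\end{lemma}
\begin{proof}
Since $\C$ is pointed and full-dimensional, it has a face $F$ of dimension
$k$. Let $S$ index the normals orthogonal to $F$. The polyhedron given by
$(r_i,v)=0$ for $i\in S$ and $(r_i,v)\ge1$ for $i\notin S$ is non-empty and
contains no line. A vertex $v$ solves $n$ independent equations with right
sides $0$ or $1$, so $|v|^2\le Kn$. As $|r_i|\le1$, the unit ball about $v$
in the span of $F$ lies in $F$. Comparing volumes gives
$\beta(F)\ge(1+|v|)^{-k}\ge(4Kn)^{-k/2}$.

The normal cone contains the cone spanned by $n-k$ independent vectors
$-r_i$, $i\in J$. From $K^{-1}I\le G_J\le I$ we obtain
\[
\gamma(F)\ge(2\pi)^{-(n-k)/2}\sqrt{\det G_J}
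\int_{u\ge0}e^{-u^TG_Ju/2}\,du\ge(4K)^{-(n-k)/2}.
\]
The claim follows from \eqref{eq:faces}.
\end{proof}

\section{Main Results}
\label{sec:main}

\subsection{A Positive Series}

In this subsection and the next, $K\ge2$ is an integer and
$K^{-1}I\le G\le KI$. Put
\[
P=I-K^{-1}G,\qquad Q=I-K^{-1}G^{-1}.
\]
Both matrices lie between $0$ and $(1-K^{-2})I$. Let $z_1,\dots,z_m$ be the
absolute values of independent standard normal variables. With $T=S^c$,
define
\begin{equation}
\label{eq:cj}
q_S=z_S^TP_Sz_S+z_T^TQ_Tz_T,\qquad
c_j(t)=\sum_{S\subseteq[m]}t^{|T|}\det(G_S)\,\frac{\E\,q_S^j}{2^j\,j!}.
\end{equation}
The polynomials $c_j$ have non-negative coefficients.

\begin{proposition}
\label{prop:series}
We have
\[
\sum_{k=0}^m\nu_kt^k=\frac{\sum_{j\ge0}c_j(t)}{\sum_{j\ge0}c_j(1)}.
\]
Restricting both sums to $j\le N$ changes each coefficient of the quotient
by at most $\varepsilon_N=(2K^2)^{m/2}e^{-N/(2K^2)}$.
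\end{proposition}
\begin{proof}
By Jacobi's identity, $\det (G^{-1})_T=\det G_S/\det G$. The term of
\eqref{eq:kudo} indexed by $S$ is therefore
\[
\frac{\det G_S}{(2\pi)^{m/2}\sqrt{\det G}}
\int_{u\ge0}\exp\Big(-\tfrac12u_S^TG_Su_S
-\tfrac12u_T^T(G^{-1})_Tu_T\Big)\,du.
\]
The substitution $u=z/\sqrt K$ turns this into
\[
(4K)^{-m/2}(\det G)^{-1/2}\cdot\det(G_S)\,\E\,e^{q_S/2}.
\]
The first factor does not depend on $S$. Expanding the exponential and using
$\sum_k\nu_k=1$ proves the formula.

Let $\rho=1-1/(2K^2)$, so that $0\le q_S\le\rho^2|z|^2$. Then
\[
\sum_{j>N}\frac{\E\,q_S^j}{2^jj!}\le\rho^N\,\E\,e^{\rho|z|^2/2}
=\rho^N(1-\rho)^{-m/2}\le\varepsilon_N.
\]
For each $S$ the term with $j=0$ is $1$. Hence the denominator, and each
coefficient of the numerator, exceeds its truncation by a factor between $1$
and $1+\varepsilon_N$. The coefficients of both quotients lie in $[0,1]$,
and the error bound follows.
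\end{proof}

\subsection{Simplicial Cones}

The moments $\mu_p=\E\,z_1^p$ are
\[
\mu_{2q}=(2q-1)!!,\qquad\mu_{2q+1}=2^qq!\,\eta,\qquad
\text{where }\eta=\sqrt{2/\pi}.
\]
If $G$ is rational and $\eta$ is treated as an indeterminate, then
\eqref{eq:cj} defines an element $c_j$ of $\Q[t,\eta]$ of degree at most $m$
in each variable.

\begin{lemma}
\label{lem:dp}
Given a decomposition of width at most $w\ge1$ and an integer $N\ge2$, the
polynomials $c_0,\dots,c_N\in\Q[t,\eta]$ can be computed exactly in time
$N^{O(w)}(s+\log K)^{O(1)}$.
\end{lemma}
\begin{proof}
For each wall $i$, introduce commuting variables $a_i,b_i$ and anticommuting
variables $\xi_i,\zeta_i$. For $X\subseteq[m]$, let $\mathcal{A}_X$ be the
tensor product of the polynomial ring in the $a_i,b_i$ and the exterior
algebra on the $\xi_i,\zeta_i$, where $i\in X$. By the \emph{degree} of a
monomial we mean its degree in the commuting variables. Define a linear map
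$\ell_X:\mathcal{A}_X\to\Q[t,\eta]$ by
\[
\ell_X\Big(\prod_{i\in S}a_i^{p_i}\xi_i\zeta_i
\prod_{i\in X\setminus S}b_i^{p_i}\Big)
=t^{|X\setminus S|}\prod_{i\in X}\mu_{p_i}
\qquad(S\subseteq X,\ p_i\ge0),
\]
and let $\ell_X$ vanish on the monomials that are not of this form up to
sign. The products $\xi_i\zeta_i$ are central. For disjoint $Y,Z$ we
therefore have
\begin{equation}
\label{eq:mult}
\ell_{Y\cup Z}(f_Yf_Z)=\ell_Y(f_Y)\,\ell_Z(f_Z),\qquad
f_Y\in\mathcal{A}_Y,\ f_Z\in\mathcal{A}_Z.
\end{equation}
Consider the central elements
\[
h_X=\tfrac12\sum_{i,j\in X}(P_{ij}a_ia_j+Q_{ij}b_ib_j),\qquad
d_X=\sum_{i,j\in X}G_{ij}\xi_i\zeta_j,
\]
and the linear maps
\[
\Lambda_{X,j}(f)=\ell_X\big(f\,e^{d_X}h_X^j/j!\big).
\]
The exponential is a finite sum, and the coefficient of
$\prod_{i\in S}\xi_i\zeta_i$ in it is $\det G_S$ by the Leibniz formula. On
the terms with this anticommuting part, $\ell_{[m]}$ sets $a_i=0$ for
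$i\notin S$ and $b_i=0$ for $i\in S$. It replaces the remaining variables by
the $z_i$, takes the expectation, and multiplies by $t^{m-|S|}$. Hence
\begin{equation}
\label{eq:root}
\Lambda_{[m],j}(1)=c_j.
\end{equation}

\emph{The tables.} Let $X$ be a node of the decomposition. Apply the rows of
$G[X^c,X]$ to each of the vectors $a_X$, $\xi_X$, $\zeta_X$, and the rows of
$G^{-1}[X^c,X]$ to $b_X$. From each of these four families of linear forms,
choose a maximal independent subfamily. We call the chosen forms the
\emph{generators} at $X$. By Lemma~\ref{lem:width}, at most $2w$ of them are
commuting and at most $2w$ are anticommuting. The table at $X$ lists
$\Lambda_{X,j}(f)$ for all $j\ge0$ and all monomials $f$ in the generators
such that
\begin{equation}
\label{eq:budget}
\deg f+2j\le2N.
\end{equation}
It has $N^{O(w)}$ entries. At a leaf, the table is computed directly from
the definition. At the root, it contains the answer by \eqref{eq:root}.

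\emph{The recursion.} Let $X$ have children $Y$ and $Z$, and write
\[
h_X=h_Y+h_Z+h',\qquad d_X=d_Y+d_Z+d'.
\]
Since $X^c\subseteq Y^c\cap Z^c$, every generator at $X$ is a linear
combination of generators at $Y$ and $Z$. The columns of $G[Y,Z]$ lie in the
row space of $G[Y^c,Y]$, and its rows lie in the row space of $G[Z^c,Z]$.
Thus $G[Y,Z]$ belongs to the tensor product of these two spaces, and the
same argument applies to $G^{-1}$. It follows that $h'$ and $d'$ are
bilinear in the generators at $Y$ and the generators at $Z$. All
coefficients involved are found by linear algebra.

For a monomial $f$ in the generators at $X$, we can thus expand
\[
f\,e^{d'}(h')^i/i!=\sum_{f_Y,f_Z}\alpha_i(f_Y,f_Z)\,f_Yf_Z,
\]
where $f_Y$ and $f_Z$ are monomials in the generators at $Y$ and $Z$ with
$\deg f_Y+\deg f_Z=\deg f+2i$. By \eqref{eq:mult},
\begin{equation}
\label{eq:recursion}
\Lambda_{X,j}(f)=\sum_{i+j_1+j_2=j}\ \sum_{f_Y,f_Z}
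\alpha_i(f_Y,f_Z)\,\Lambda_{Y,j_1}(f_Y)\,\Lambda_{Z,j_2}(f_Z).
\end{equation}
In each term, $(\deg f_Y+2j_1)+(\deg f_Z+2j_2)=\deg f+2j$. If $(f,j)$
satisfies \eqref{eq:budget}, then the right side of \eqref{eq:recursion}
uses only entries of the tables at $Y$ and $Z$.

\emph{The cost.} The expansions involve polynomials of degree at most $2N$
in at most $4w$ commuting and $4w$ anticommuting variables. Each of the
$2m-1$ nodes therefore takes $N^{O(w)}$ operations in $\Q[t,\eta]$, besides
the linear algebra. The table entries have degree at most $m$ in $t$ and in
$\eta$. If $\Delta$ is a common denominator of the entries of $G$, $G^{-1}$,
$P/2$ and $Q/2$, then the definition of $\Lambda_{X,j}$ shows that
$N!\,\Delta^{2N+3m}$ clears all denominators in the tables. The same
definition bounds the bit length of the numerators by a polynomial in $N$,
$s$ and $\log K$. By Cramer's rule, the numbers $\alpha_i(f_Y,f_Z)$ at a
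node also have a common denominator and numerators of polynomial bit length.
This gives the stated time.
\end{proof}

\begin{proposition}
\label{prop:simplicial}
If $K^{-1}I\le G\le KI$ and a decomposition of width at most $w\ge1$ is
given, then all projection volumes can be computed with absolute error
$2^{-L}$ in time $(mKL)^{O(w)}s^{O(1)}$.
\end{proposition}
\begin{proof}
Take $N=\lceil2K^2(L+1+m\log_2(2K))\rceil$, so that
$\varepsilon_N\le2^{-L-1}$. Compute the truncated sums of
Proposition~\ref{prop:series} by Lemma~\ref{lem:dp}. At $\eta=\sqrt{2/\pi}$
the denominator is at least $1$, because of its term with $j=0$ and
$S=\emptyset$. Polynomially many digits of $\eta$ thus suffice to evaluate
the quotient with error $2^{-L-1}$.
\end{proof}

\subsection{Singular Covariances}

An orthant probability is in general not a smooth function of the covariance
at a singular matrix. In Example~\ref{ex:wedge}, for instance, $\nu_2$ has a
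square root singularity at $x=1$. The next lemma shows that along suitable
paths nothing worse than a square root occurs, and it gives bounds that are
uniform in the dimension. Its proof uses the relations among Heaviside
functions of an arrangement that were studied by Varchenko and Gelfand
\cite{VG}.

\begin{lemma}
\label{lem:orthant}
Let $K\ge1$ and $\mathbb{D}=\{\delta\in\mathbb{C}:|\delta|<1/(6K)\}$. Let $B$
be a real $d\times e$ matrix, and let $M(\delta)$ be a holomorphic family of
symmetric $d\times d$ matrices on $\mathbb{D}$ that is real for real
$\delta$. Assume the following.
\begin{enumerate}
\item[(a)] For every $b\in\R^d$ and every linearly independent set $J$ of
rows of $B$, there is $v\in\R^e$ with $(Bv)_J=b_J$ and $|v|^2\le2K|b|^2$.
\item[(b)] We have $I\le M(0)\le2KI$, and $\|M(\delta)-M(0)\|\le1/4$ on
$\mathbb{D}$.
\end{enumerate}
Then $\orth(BB^T+\delta^2M(\delta))$, considered for $0<\delta<1/(6K)$, is
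the restriction of a holomorphic function on $\mathbb{D}$ of modulus at most
$2^{d^2+d}$.
\end{lemma}
\begin{proof}
Let $\varphi_M$ be the centered normal density with covariance $M$, and let
$y$ be standard normal in $\R^e$. For positive $\delta\in\mathbb{D}$,
\begin{equation}
\label{eq:mixture}
\orth\big(BB^T+\delta^2M(\delta)\big)
=\int_{\R^d}\E\Big[\prod_{i=1}^d\theta_i\Big]\,\varphi_{M(\delta)}(b)\,db,
\end{equation}
where $\theta_i$ is the indicator of the event $(By)_i+\delta b_i\ge0$.

We first reduce to independent rows. Each minimal dependent set of rows
supports a vector $\alpha$ with $\alpha^TB=0$, which is unique up to
scaling. Discard the null set of those $b$ for which some $\alpha^Tb$
vanishes. For any other $b$, choose the signs so that $\alpha^Tb<0$. Then
$\alpha^T(By+\delta b)<0$ for all $y$ and all $\delta>0$, and hence
\[
\prod_{\alpha_i>0}\theta_i\prod_{\alpha_i<0}(1-\theta_i)=0.
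\]
This relation writes any product of the $\theta_i$ over a dependent set as a
signed sum of fewer than $2^d$ products over smaller sets. After at most $d$
rounds, $\prod_{i=1}^d\theta_i$ becomes a signed sum of at most $2^{d^2}$
products over independent sets $J$. The expansion does not depend on
$\delta>0$, and it can be taken constant in $b$ on each region of the
arrangement of hyperplanes $\alpha^Tb=0$.

For an independent set $J$, let $v$ be the shortest solution of
$(Bv)_J=b_J$. It depends linearly on $b$. A translation gives
\[
\E\Big[\prod_{i\in J}\theta_i\Big]=(2\pi)^{-e/2}\int_{(Bx)_J\ge0}
\exp\Big(-\tfrac12(x-\delta v)^T(x-\delta v)\Big)\,dx.
\]
The right side is an entire function of $\delta$, of modulus at most
$\exp(|\delta|^2|v|^2/2)$. Put $\tau(b)=b^TM(0)^{-1}b$. By (a) and (b),
$|v|^2\le4K^2\tau(b)$. On $\mathbb{D}$ the modulus is therefore at most
$e^{\tau(b)/18}$.

Next write $M(\delta)=M(0)^{1/2}(I+E)M(0)^{1/2}$. By (b), $\|E\|\le1/4$, and
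so $\|(I+E)^{-1}-I\|\le1/3$. Thus $\varphi_{M(\delta)}(b)$ continues
holomorphically to $\mathbb{D}$, with
\begin{equation}
\label{eq:density}
|\varphi_{M(\delta)}(b)|\le
\frac{(4/3)^{d/2}}{(2\pi)^{d/2}\sqrt{\det M(0)}}\,e^{-\tau(b)/3}.
\end{equation}
For almost all $b$, the integrand of \eqref{eq:mixture} has now been
continued to $\mathbb{D}$. Since $1/3-1/18\ge1/4$, it is dominated by a
function of $b$ whose integral is
$2^{d^2}(4/3)^{d/2}2^{d/2}\le2^{d^2+d}$. The integral is therefore
holomorphic on $\mathbb{D}$ and obeys this bound.
\end{proof}

\subsection{Arbitrary Cones}

We now allow $G$ to be singular. For $\delta>0$ and $0\le c\le n$, let
$f_c(\delta)$ be the projection volume $\nu_{m-c}$ of the simplicial cone
with Gram matrix $G+\delta^2I$.

\begin{theorem}
\label{thm:analytic}
If $G$ is $K$-normalized, then $f_c$ continues holomorphically to the disc
$|\delta|<1/(6K)$. On this disc $|f_c|\le2^{m^2+2m}$, and
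$f_c(0)=\nu_{n-c}(\C)$.
\end{theorem}
\begin{proof}
Apply \eqref{eq:kudo} to $G+\delta^2I$, fix $S$ with $|S|=c$, and put
$T=S^c$. We write $A_S$ for the matrix of rows of $A$ indexed by $S$. If $J$
is a maximal independent subset of $S$, then $A_S^TA_S\ge A_J^TA_J$ and the
two matrices have the same range. The non-zero eigenvalues of $A_S^TA_S$,
which are also those of $G_S$, therefore lie in $[1/K,1]$. We verify the
hypotheses of Lemma~\ref{lem:orthant} for both factors in \eqref{eq:kudo}.

\emph{The normal cone.} Let $\Pi$ be the orthogonal projection of $\R^S$
onto $\ker G_S=\ker A_S^T$. Multiplying a covariance by a positive number
does not change the orthant probability, and
\begin{gather*}
\frac{\delta^2}{1-\delta^2}(G_S+\delta^2I)^{-1}=\Pi+\delta^2M(\delta),\\
M(\delta)=\frac{\Pi+(G_S+\delta^2I)^{-1}(I-\Pi)}{1-\delta^2}.
\end{gather*}
The singularity of $M$ at $0$ is removable, and $I\le M(0)\le KI$. In an
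orthonormal eigenbasis of $G_S$, the matrix $M(\delta)-M(0)$ is diagonal.
Its entries are $\delta^2/(1-\delta^2)$ and
\[
\frac{\delta^2(\lambda-1+\delta^2)}{\lambda(1-\delta^2)(\lambda+\delta^2)},
\qquad\lambda\in[1/K,1].
\]
Their moduli are at most $8K^2|\delta|^2<1/4$, so (b) holds.

We take $B=\Pi$. If the rows of $\Pi$ indexed by $J\subseteq S$ are
independent, then $\ker A_S^T$ maps onto $\R^J$. Every $r_i$ with $i\in J$
thus lies in the span of the $r_i$ with $i\in S\setminus J$. Let $J'$ be a
maximal independent subset of $S\setminus J$. Given $b$, there is a vector
$v\in\ker A_S^T$ supported on $J\cup J'$ with $v_J=b_J$. It satisfies
$\Pi v=v$ and
\[
|v_{J'}|^2\le K|A_{J'}^Tv_{J'}|^2=K|A_J^Tb_J|^2\le K|b|^2.
\]
This proves (a).

\emph{The face.} Let $\Pi'$ be the orthogonal projection of $\R^n$ onto
$\ker A_S$. From the identity
\[
I-A_S^T(G_S+\delta^2I)^{-1}A_S=\delta^2(A_S^TA_S+\delta^2I)^{-1}
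\]
we obtain $(G+\delta^2I)/S=BB^T+\delta^2M(\delta)$, where now
\[
B=A_T\Pi',\qquad
M(\delta)=I+A_T(A_S^TA_S+\delta^2I)^{-1}(I-\Pi')A_T^T.
\]
Since $\|A_T\|\le1$, we have $I\le M(0)\le(1+K)I$ and
$\|M(\delta)-M(0)\|\le2K^2|\delta|^2$, which gives (b). Suppose the rows of
$B$ indexed by $J\subseteq T$ are independent, and let $J'$ be a maximal
independent subset of $S$. Then $G_{J\cup J'}$ is invertible, and the Gram
matrix of these rows is the Schur complement $G_{J\cup J'}/J'$. The inverse
of this complement is a principal submatrix of $(G_{J\cup J'})^{-1}$ and so
has norm at most $K$. The shortest solution of $(Bv)_J=b_J$ thus has
$|v|^2\le K|b|^2$, which proves (a).

By Lemma~\ref{lem:orthant}, each of the at most $2^m$ terms of
\eqref{eq:kudo} continues to the disc. The two factors have sizes $c$ and
$m-c$, so the modulus of a term is at most $2^{m^2+m}$.

\emph{The value at zero.} The cone
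\[
\C_\delta=\{(x,z)\in\R^n\times\R^m\::\:(r_i,x)+\delta z_i\ge0
\text{ for all }i\in[m]\}
\]
has Gram matrix $G+\delta^2I$. Hence $f_c(\delta)=\nu_{n+m-c}(\C_\delta)$
for $\delta>0$. As $\delta\to0$, every limit of points of $\C_\delta$ lies
in $\C\times\R^m$. Conversely, every interior point of $\C\times\R^m$ lies
in $\C_\delta$ for small $\delta$, and these points are dense in
$\C\times\R^m$. Thus $\C_\delta$ converges to $\C\times\R^m$. Conic
intrinsic volumes are continuous \cite[Prop.~8.2]{MT}, and so
$f_c(0)=\nu_{n+m-c}(\C\times\R^m)=\nu_{n-c}(\C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After dividing $G$ by its trace and replacing $K$ by $mK$, we may assume
that $G$ is $K$-normalized. By Lemma~\ref{lem:lower}, it is enough to reach
absolute error $2^{-L'}$, where $L'=L+\lceil m\log_2(4Km)\rceil$. Put
\[
R=L'+m^2+2m+1,\qquad h=\frac1{24KR}.
\]
By the mean value theorem for finite differences,
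\[
\Big|f_c(0)-\sum_{j=1}^R(-1)^{j-1}\binom Rjf_c(jh)\Big|
\le h^R\max_{0\le x\le Rh}|f_c^{(R)}(x)|.
\]
The circle of radius $1/(12K)$ about such a point $x$ lies in the disc of
Theorem~\ref{thm:analytic}. By Cauchy's estimate, the right side is at most
\[
2^{m^2+2m}\,R!\,(12Kh)^R\le2^{m^2+2m-R}=2^{-L'-1}.
\]
It remains to compute $f_c(h),\dots,f_c(Rh)$, each with error at most
$2^{-L'-R-1}$. The matrices $G+(jh)^2I$ have their eigenvalues in $[h^2,2]$,
and by Lemma~\ref{lem:width} the given decomposition has width at most $w$
for them. Proposition~\ref{prop:simplicial} applies with
$h^{-2}=(24KR)^2$ in place of $K$. This number is polynomial in $m$, $K$ and
$L$, which completes the proof.
\end{proof}

\section{Hard Cones}
\label{sec:hard}

We turn to the limits of Theorem~\ref{thm:main}. Throughout this section the
precision $L$ is given in unary, and hardness refers to polynomial-time
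Turing reductions. The main point is that solid angles determine the numbers
of matchings in the Coxeter graph. These numbers are separated from all
other contributions by powers of $\pi$, and we recover them by lattice
reduction, in the spirit of \cite{KLL}.

\begin{lemma}
\label{lem:pi}
An integer polynomial $F$ of degree at most $k$, with coefficients of modulus
at most $H$, can be recovered in time polynomial in $k$ and $\log H$ from
polynomially many digits of $F(\pi)$.
\end{lemma}
\begin{proof}
We may assume $k,H\ge1$. We use the transcendence measure for $\pi$
\cite{NW}: there is an absolute constant $C$ such that every non-zero
integer polynomial $E$ of degree at most $k$, with coefficients of modulus
at most $H'\ge3$, satisfies
\begin{equation}
\label{eq:pi}
|E(\pi)|\ge\exp\big(-Ck(\log H'+k\log k)(1+\log k)\big).
\end{equation}
For a large integer $U$, choose integers $p_j$ within $1$ of $U\pi^j$ and an
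integer $z$ within $1$ of $UF(\pi)$. Consider the lattice of vectors
$(n_0,\dots,n_k,\sum_jn_jp_j)$ with integer $n_j$. The coefficients of $F$
give a lattice point within distance $3(k+1)H$ of $(0,\dots,0,z)$. Babai's
algorithm \cite{Babai} finds in polynomial time a lattice point within
$2^{(k+1)/2}$ times this distance. The two points differ by a vector of
length at most $H'=3\cdot2^{k+2}(k+1)H$. The difference $E$ of the
corresponding polynomials therefore has coefficients of modulus at most
$H'$, and $U|E(\pi)|\le(k+2)H'$. By \eqref{eq:pi}, a choice of $U$ with
polynomially many digits forces $E=0$.
\end{proof}

\begin{proposition}
\label{prop:matchings}
Let $\Gamma$ be a graph on $m$ vertices with adjacency matrix $B$. The
number of matchings of each size in $\Gamma$ can be computed in polynomial
time from polynomially many digits of $\nu_m$ for polynomially many cones
with Gram matrices $I-xB$, where $x$ is rational and $0<x<1/(4m)$.
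\end{proposition}
\begin{proof}
For these cones, $\nu_m$ equals $\Phi(x)=\orth(I-xB)$. Fix $1\le k\le m/2$.
The normal density satisfies
\[
\frac{d}{dx}\varphi_{I-xB}=-\sum_{\{i,j\}}\partial_i\partial_j\,\varphi_{I-xB},
\]
where the sum runs over the edges of $\Gamma$; compare \cite{Plackett}. Let
$\varphi$ be the standard normal density on the line. We obtain
\[
(-1)^k2^m\Phi^{(k)}(0)=\sum_{(e_1,\dots,e_k)}\ \prod_{i=1}^m
\Big(2\int_0^\infty\varphi^{(d_i)}(u)\,du\Big).
\]
Here the sum is over all sequences of $k$ edges, and $d_i$ counts the terms
of the sequence that contain $i$. The factor belonging to $i$ is $1$ if
$d_i=0$. It is $0$ if $d_i$ is even and positive, and it is
$\pm(d_i-2)!!\sqrt{2/\pi}$ if $d_i$ is odd.

A sequence with a non-zero contribution therefore covers an even number
$2j\le2k$ of vertices, and it contributes an integer multiple of
$(2/\pi)^j$. We have $j=k$ exactly when the edges are pairwise disjoint, and
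then the contribution is $(2/\pi)^k$. It follows that
\[
(-\pi)^k2^m\Phi^{(k)}(0)=F(\pi)
\]
for an integer polynomial $F$ of degree at most $k$, with coefficients of
modulus at most $2^km^{2k}(2k)!$. The constant term of $F$ is $2^kk!$ times
the number of matchings with $k$ edges.

By Lemma~\ref{lem:pi}, we only need polynomially many digits of
$\Phi^{(k)}(0)$. The estimate \eqref{eq:density} shows that $\Phi$ is
holomorphic and bounded by $2^{m/2}$ on the disc $|x|<1/(4m)$. If
$0<kh<1/(8m)$, the mean value theorem and Cauchy's estimate give
\[
\Big|\Phi^{(k)}(0)-h^{-k}\sum_{j=0}^k(-1)^{k-j}\binom kj\Phi(jh)\Big|
\le kh\,(k+1)!\,2^{m/2}(8m)^{k+1}.
\]
As $\Phi(0)=2^{-m}$, it suffices to choose a small $h$ of polynomial bit
length and to know polynomially many digits of $\Phi(h),\dots,\Phi(kh)$.
\end{proof}

\begin{example}
For a single edge, Example~\ref{ex:wedge} gives
$\Phi(x)=1/4-\arcsin(x)/(2\pi)$. Then $-4\pi\Phi'(0)=2$, which records the
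one matching of size one. \qed
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
A minor-closed class that omits a planar graph has bounded treewidth
\cite{RS}. In this case Example~\ref{ex:graph} and Theorem~\ref{thm:main}
apply. Otherwise the class contains all planar graphs, and counting their
matchings is $\#\mathrm{P}$-hard \cite{Jerrum}. The cones of
Proposition~\ref{prop:matchings} are simplicial and have Coxeter graph
$\Gamma$. Their condition numbers are at most $5/3$, and their dihedral
angles are $\pi/2$ and $\arccos x<\pi/2$.
\end{proof}

\begin{proposition}
\label{prop:sharp}
The running time in Theorem~\ref{thm:main} cannot be improved in the
following ways.
\begin{enumerate}
\item Under the counting strong exponential time hypothesis, there is no
algorithm with running time $f(w)(mKL)^{o(w)}s^{O(1)}$, for any function $f$.
\item Without a bound on $\kappa(G)$, the task is $\#\mathrm{P}$-hard for
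$w=3$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Curticapean and Marx \cite{CM} show under this hypothesis that the
perfect matchings of a graph on $m$ vertices, given with a clique-width
expression on $w$ labels, cannot be counted in time $f(w)m^{o(w)}$. The
unions in such an expression form a decomposition of the vertex set.
Vertices with the same label at a node $X$ have the same neighbors outside
$X$, so $B[X,X^c]$ has at most $w$ distinct rows. The decomposition thus has
width at most $w$ for $I-xB$, and the claim follows from
Proposition~\ref{prop:matchings}.

(2) For positive integers $a_1,\dots,a_d,b$, let
$\mathcal{P}=\{y\in[0,1]^d:\sum_ia_iy_i\le b\}$. Its volume is
$\#\mathrm{P}$-hard to compute \cite{DF}, and by inclusion-exclusion it is an
integer multiple of $1/(d!\prod_ia_i)$. For rational $\varepsilon>0$,
consider the cone in $\R^{d+1}$ with normals
\[
e_1,\quad\varepsilon e_0-e_1,\quad\dots,\quad e_d,\quad\varepsilon e_0-e_d,
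\quad\varepsilon be_0-\textstyle\sum_ia_ie_i.
\]
Leave aside the last normal. An initial segment of this list then shares
with the remaining normals only the coordinate $0$ and at most one other
coordinate. The last normal adds one column, so the decomposition by initial
segments has width at most $3$.

This is the cone over $\{1\}\times\varepsilon\mathcal{P}$. If $\sigma_d$ is
the area of the unit sphere in $\R^{d+1}$, central projection gives
\[
\sigma_d\,\varepsilon^{-d}\,\nu_{d+1}
=\int_{\mathcal{P}}(1+\varepsilon^2|y|^2)^{-(d+1)/2}\,dy.
\]
The integral is within $d^2\varepsilon^2$ of $\vol\mathcal{P}$. For a small
$\varepsilon$ of polynomial bit length, polynomially many digits of
$\nu_{d+1}$ therefore determine $\vol\mathcal{P}$ exactly.
\end{proof}

\begin{remark}
All reductions in this section use many digits of precision. They do not
exclude algorithms that reach relative error $\varepsilon$ in time
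polynomial in $1/\varepsilon$. We do not know whether there is a
deterministic algorithm of this kind for all cones of bounded width, with no
assumption on the condition number.
\end{remark}

\end{document}
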